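# A short proof of Looijenga's theorem on the tautological ring of $\mathcal M_g$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Looijenga's theorem on the support, the vanishing and the top degree of products of tautological classes. The proof needs neither the monodromy of branched coverings nor the Fourier transform.

## 1. Results

Let $g\ge2$, and let $\mathcal C_g^n$ be the $n$-fold fiber power of the universal curve $\mathcal C_g\to\mathcal M_g$. Its points are written $(C,x_1,\dots,x_n)$, and $K_i\in A^1(\mathcal C_g^n)$ is the class of the cotangent line at $x_i$ (simply $K$ if $n=1$). We prove the following theorem of Looijenga [13].

**(1.1) Theorem.** *Let $\mu$ be a monomial of degree $d$ in $K_1,\dots,K_n$. Consider the locus of tuples $(C,x_1,\dots,x_n)$ for which some finite morphism $C\to\mathbb P^1$ of degree $\le g+n$ has one point over $\infty$, has at most $g+n-1-d$ points over $0$, and sends each $x_i$ to $0$ or $\infty$. Then $\mu$ lies in the span of the classes of the irreducible components of this locus; in particular $\mu=0$ if $d>g+n-2$.*

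*If $d=g+n-2$, then $\mu$ is a rational multiple of the class of the locus where $C$ is hyperelliptic and the $x_i$ all equal one Weierstrass point.*

In [13] the condition on the marked points is worded for the set $\{x_1,\dots,x_n\}$. We state it point by point, because that is what is proved there: the loci of [13, (2.6)] allow some $x_i$ to lie over $\infty$ while others lie over $0$.

Write $\kappa_d\in A^d(\mathcal M_g)$ for the direct image of $K^{d+1}$. Pushing (1.1) forward gives:

**(1.2) Theorem.** *A product of $\kappa$-classes of total degree $d$ lies in the span of the classes of the irreducible components of the following locus: the curves that have a finite morphism to $\mathbb P^1$ of degree $\le 2g-2$ with one point over $\infty$ and at most $g-1-d$ points over $0$. The product vanishes if $d>g-2$, and is a rational multiple of the hyperelliptic class if $d=g-2$.*

Faber [8] later showed that the hyperelliptic class is nonzero. His Gorenstein conjecture, which motivated [13], has recently been disproved by Pixton [14]. The vanishing has been reproved by Ionel [11] and by Clader, Grushevsky, Janda and Zakharov [4]. That the top degree has dimension at most one also follows from virtual localization [10] or from $r$-spin relations [12]. As far as I know, these methods have not given the first clause of (1.1) with its degree bound.

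For the first clause we keep Looijenga's flag, which goes back to Arbarello [1] and Diaz [6]. A logarithmic derivative (2.4) replaces his study of degenerating pencils and their moduli.

The main simplification is in the second clause. Looijenga determines the components of the last member of the flag by a long monodromy argument [13, (2.10)], and compares their classes by the Fourier transform of [5]. We work throughout with pull-backs of the zero section of the universal Jacobian, so the components never have to be determined. The comparison that remains, (2.5), is the Jacobian case of [13, (2.9)], and we derive it from Riemann–Roch for curves.

Several ingredients have precedents. The relation (2.2) is an elementary version of the formula of [2] for a $\psi$-class times a double ramification cycle. The idea of writing $1$ as the direct image of such a cycle, and then multiplying repeatedly, comes from Ionel [11] and from Buryak, Shadrin and Zvonkine [3, §4]; the latter take Looijenga's result in top degree as an input. The Porteous expression for the zero section used in (2.5) appears in Dudin [7].

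We work over $\mathbb C$, regard moduli spaces as smooth stacks, and take Chow groups with rational coefficients. A class is *supported on* a closed subset if it is the direct image of a class on that subset. Recall that a proper surjection induces a surjection on these Chow groups.

## 2. Proofs

**(2.1)** A *coordinate map* is a morphism $p:\mathcal C_g^m\to\mathcal C_g^n$ of the form
$$(C,x_1,\dots,x_m)\mapsto(C,x_{\varphi(1)},\dots,x_{\varphi(n)}),$$
where $\varphi$ is any map of index sets. It is proper, and $p^*K_i=K_{\varphi(i)}$. We write $D_{jl}$ for the class of the diagonal $x_j=x_l$.

Let $\mathcal J_g\to\mathcal M_g$ be the universal Jacobian. For $a\in\mathbb Z^m$ with sum zero, define
$$\sigma_a:\mathcal C_g^m\to\mathcal J_g,\qquad (C,x_1,\dots,x_m)\mapsto\mathcal O_C\Big(\sum_j a_jx_j\Big).$$
Let $T_a$ be the preimage of the zero section, with its reduced structure.

**(2.2) Proposition.** *If a class $\alpha$ is supported on $T_a$ and $a_i\ne0$, then $K_i\alpha$ is a linear combination of the classes $D_{jl}\alpha$.*

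*Proof.* We compute on $T_a$. On the universal curve $\pi:X\to T_a$, the line bundle $L=\mathcal O(\sum a_jx_j)$ is trivial on each fiber. It is therefore the pull-back of a line bundle on $T_a$, whose first Chern class we call $\xi$. Restricting $L$ to the section $x_j$ gives
$$\xi=-a_jK_j+\sum_{l\ne j}a_lD_{jl}\qquad(j=1,\dots,m).\tag{1}$$
Computing $\pi_*\big(c_1(\omega_\pi)\,c_1(L)\,\pi^*\alpha\big)$ from the two descriptions of $L$ gives
$$(2g-2)\,\xi\alpha=\sum_ja_jK_j\alpha .$$
Add to this the $m$ equations (1), applied to $\alpha$. The $K_j$ cancel, and we get
$$(2g-2+m)\,\xi\alpha=\sum_{j<l}(a_j+a_l)D_{jl}\alpha .$$
Now substitute this in (1) with $j=i$. ∎

**(2.3)** Fix $n\ge0$ and a degree bound $N$. Let $V_k=V_k(n,N)\subset\mathcal C_g^n$ be the set of tuples for which $C$ has a nonconstant rational function of degree $\le N$, with a single pole and at most $k$ zeros, such that each $x_i$ is a zero or the pole. Here zeros and poles are counted without multiplicity. Thus $V_k$ is empty for $k\le0$.

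Call a vector $a\in\mathbb Z^{r+1}$ with sum zero *unipolar* if one entry is negative and the other $r$ are positive. Its *degree* is the sum of the positive entries. Let $H_a\subset T_a$ be the open part where the $r+1$ points are distinct. Then $V_k$ is the union of the finitely many sets $p(H_a)$, where $a$ is unipolar of degree $\le N$, $r\le k$, and $p$ is a coordinate map.

A point of $H_a$ determines a function up to a scalar. By Riemann–Hurwitz, the branch divisor of this function has degree $2g-1+r$ on $\mathbb C^\times$. The branch divisor determines the covering up to finitely many choices. Allowing for the scalar, we get $\dim H_a\le 2g-2+r$, and so
$$\dim V_k\le 2g-2+k.\tag{2}$$

We shall use the following observation twice.

$(*)$ *If $h$ is a nonconstant function on $C$ with a single pole, of order $\le r$, then $h-c$ has at most $r-1$ zeros for some constant $c$.*

Indeed, $dh$ has a zero, and we take for $c$ the value of $h$ there.

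**(2.4) Lemma.** *Let $a\in\mathbb Z^{r+1}$ be unipolar of degree $\le N$, and let $p:\mathcal C_g^{r+1}\to\mathcal C_g^n$ be a coordinate map. Then $p(\overline H_a-H_a)\subset V_{r-1}$. In particular every $V_k$ is closed.*

*Proof.* Number the entries $a_0,\dots,a_r$ with $a_0<0$, and let $(C,y_0,\dots,y_r)$ lie in $\overline H_a-H_a$. Then $\sum a_jy_j$ is principal, and some of the $y_j$ coincide. If they do not all coincide, this is the divisor of a function of degree $\le N$ with its only pole at $y_0$. Its zeros are the $y_j$ different from $y_0$, and there are at most $r-1$ of these, as required.

Suppose now that all the $y_j$ equal one point $x$. As $r\le N$, it suffices by $(*)$ to find a nonconstant function on $C$ whose only pole is $x$, of order $\le r$.

Choose a family of curves $X\to\Delta$ over a disk with coordinate $t$, and sections $Y_0,\dots,Y_r$, which gives our point for $t=0$ and points of $H_a$ for $t\ne0$. The bundle $\mathcal O(\sum a_jY_j)$ comes from $\Delta$, so there is a meromorphic function $f$ on $X$ with divisor $\sum a_jY_j$. After shrinking $\Delta$, choose a section $s$ disjoint from the $Y_j$, and normalize $f$ to be $1$ along $s$.

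On the central fiber $C$, the function $f$ has no zero or pole outside $x$, so it is the constant $1$. Write
$$f=1+t^eh,\qquad e\ge1,\qquad h_0:=h|_C\not\equiv0 .$$
The function $h_0$ is regular outside $x$. It vanishes at $s(0)$, so it is not constant. Consider the relative differential
$$\frac{dh}{f}=t^{-e}\,\frac{df}{f}.$$
The left side is holomorphic off the $Y_j$, and the right side has a simple pole along each $Y_j$. So it is a section of $\omega_{X/\Delta}(Y_0+\dots+Y_r)$. Its restriction to $C$ is $dh_0$, which therefore has a pole of order $\le r+1$ at $x$. Hence $h_0$ has a pole of order $\le r$. ∎

*Proof of the first clause of (1.1).* Take $N=g+n$. We first check that $V_{g+n-1}=\mathcal C_g^n$.

If $n\le1$, let $x$ be a Weierstrass point ($n=0$) or $x_1$ ($n=1$). Then $h^0((g+n)x)\ge2$, and $(*)$ applies. If $n\ge2$, we may assume the $x_i$ distinct, since $V_{g+n-1}$ is closed. The divisor $(g+n-1)x_1-x_2-\dots-x_n$ has degree $g$, so it has a nonzero section. This is a function of the required kind.

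Next, *multiplication by $K_i$ takes classes supported on $V_k$ to classes supported on $V_{k-1}$.* Indeed, a class supported on $V_k$ is a sum of classes $p_*\alpha$, with $\alpha$ supported on some $\overline H_a\subset T_a$ as in (2.3) and $r\le k$. We have $K_i\,p_*\alpha=p_*(K_{\varphi(i)}\alpha)$. By (2.2), $K_{\varphi(i)}\alpha$ is supported on the intersection of $\overline H_a$ with the union of the diagonals. This intersection is $\overline H_a-H_a$, and (2.4) applies.

It follows that $\mu$ is supported on $V_{g+n-1-d}$, which is the locus of the theorem. By (2) this locus has dimension at most $3g-3+n-d$, which is the dimension of $\mu$. So $\mu$ is a linear combination of the classes of its components. For $d>g+n-2$ the locus is empty. ∎

The second clause needs one further lemma. Let $[0]\in A^g(\mathcal J_g)$ be the class of the zero section, and let $\mathcal J_g[e]$ be the kernel of multiplication by $e\ge1$.

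**(2.5) Lemma.** *The class of $\mathcal J_g[e]$ is $e^{2g}[0]$.*

*Proof.* Let $S$ be a connected component of the moduli space of one-pointed curves with a level $3e$ structure. It is a smooth quasi-projective variety, finite and étale over $\mathcal C_g$. Let $X\to S$ be its curve, $s$ the marked section, and $J\to S$ the Jacobian.

Pull-back from $\mathcal J_g$ to $J$ is injective on Chow groups, because pulling back, multiplying by $K$ and pushing forward is multiplication by a nonzero number. The $e$-torsion of $J$ consists of $e^{2g}$ disjoint sections. So it suffices to show that translation by any one of them, say $\tau$, fixes $[0]\in A^g(J)$.

Let $P$ be the universal line bundle on $X\times_SJ$, trivialized along $s$, and let $\pi$ be the projection to $J$. For $M\ge2g-1$, consider the map of vector bundles
$$E=\pi_*\big(P(Ms)\big)\longrightarrow F=\pi_*\big(P(Ms)|_{Ms}\big),$$
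of ranks $M+1-g$ and $M$. Its kernel at a point $(C,L)$ is $H^0(C,L)$. So it fails to be injective exactly on the zero section, which is irreducible of the expected codimension $\operatorname{rk}F-\operatorname{rk}E+1=g$. By Porteous' formula [9, Theorem 14.4], $c_g(F-E)$ is a positive multiple of $[0]$. On the other hand, Grothendieck–Riemann–Roch [9, Theorem 15.2] gives
$$\operatorname{ch}(E-F)=\operatorname{ch}(R\pi_*P)=\pi_*\big(\exp(c_1(P))\operatorname{td}(\omega_\pi^{-1})\big).$$

Translation by $\tau$ preserves $\omega_\pi$, and tensors $P$ with the pull-back of the line bundle $P|_{X\times_S\tau}$ on $X$. The $e$th power of this bundle is trivial on the fibers and along $s$, hence trivial. So the translation fixes the rational class $c_1(P)$. It therefore fixes $\operatorname{ch}(E-F)$, hence $c_g(F-E)$, hence $[0]$. ∎

*Proof of the second clause of (1.1).* For $n=0$ the clause concerns only $g=2$, where every curve is hyperelliptic. So let $n\ge1$. For $a\in\mathbb Z^m$ with sum zero, put
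$$\gamma(a)=\sigma_a^*[0]\in A^g(\mathcal C_g^m).$$
This class is supported on $T_a$. Let $\delta:\mathcal C_g^{m-1}\to\mathcal C_g^m$ be the inclusion of the diagonal $x_j=x_l$. Then $\sigma_a\circ\delta=\sigma_{a'}$, where $a'$ is obtained from $a$ by replacing the two entries $a_j,a_l$ by their sum. Hence $D_{jl}\gamma(a)=\delta_*\gamma(a')$.

If $a$ is unipolar and $m\ge3$, then $a'$ is unipolar too, and by (2.2) each $K_i\gamma(a)$ is a linear combination of such classes $\delta_*\gamma(a')$. Induction and the projection formula now give:

$(**)$ *If $a\in\mathbb Z^m$ is unipolar, the product of $\gamma(a)$ with a monomial of degree $m-2$ in the $K_i$ is a linear combination of classes $p_*\gamma(e,-e)$, where $e\ge1$ and $p:\mathcal C_g^2\to\mathcal C_g^m$ is a coordinate map.*

Take $m=g+n$ and $a=(1-m,1,\dots,1)$, and let $q:\mathcal C_g^m\to\mathcal C_g^n$ forget the last $g$ points. On a fiber $C^g$ of $q$, the map $\sigma_a$ is a translate of the Abel–Jacobi map $C^g\to J(C)$, which has degree $g!$. So $q_*\gamma(a)=g!$ in $A^0(\mathcal C_g^n)$, and
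$$g!\,\mu=q_*\big(q^*\mu\cdot\gamma(a)\big).$$
As $\mu$ has degree $m-2$, it follows from $(**)$ that $\mu$ is a linear combination of classes $p_*\gamma(e,-e)$, now for coordinate maps $p:\mathcal C_g^2\to\mathcal C_g^n$.

These classes are all proportional. Put $\sigma=\sigma_{(1,-1)}$. Multiplication by $e$ is étale, so (2.5) gives
$$\gamma(e,-e)=\sigma^*\big[\mathcal J_g[e]\big]=e^{2g}\gamma(1,-1).$$
Distinct points of $C$ are not linearly equivalent, so $T_{(1,-1)}$ is the diagonal. Thus $\gamma(1,-1)=\delta_*\beta$ for some $\beta\in A^{g-1}(\mathcal C_g)$, where $\delta:\mathcal C_g\to\mathcal C_g^2$ is the diagonal map. For every $p$, the composite $p\circ\delta$ is the inclusion $\iota:\mathcal C_g\to\mathcal C_g^n$ of the small diagonal. Hence $\mu$ is a multiple of $\iota_*\beta$.

It remains to identify $\beta$. Let $Z\subset\mathcal J_g$ be the closed locus of points of order exactly $2$. By (2.5),
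$$(2^{2g}-1)\,\delta_*\beta=\sigma^*[Z].\tag{3}$$
At a point $(C,x,y)$ of $\sigma^{-1}(Z)$ we have $x\ne y$ and $2x\sim2y$, so $C$ is hyperelliptic and $x$ is a Weierstrass point. Let $W\subset\mathcal C_g$ be the locus of such pairs $(C,x)$. Pushing (3) forward along the first projection shows that $\beta$ is supported on $W$.

Now $W$ is the image of the space of ordered configurations of $2g+2$ points on $\mathbb P^1$, so it is irreducible. Its dimension is $2g-1$, which is that of $\beta$. So $\beta$ is a multiple of $[W]$, and $\mu$ is a multiple of $\iota_*[W]$. ∎

**(2.6)** This last argument uses neither the flag nor (2.4), and it gives the vanishing a second time. The class $\sigma^*[Z]$ is supported on a closed subset of $T_{(2,-2)}$ that misses the diagonal, so $K_1\sigma^*[Z]=0$ by (2.2). Then (3) gives $K\beta=0$. Hence every monomial of degree $>g+n-2$ is zero.

*Proof of (1.2).* The class $\kappa_0=2g-2$ is a scalar, so we may assume that the product is $\kappa_{d_1}\cdots\kappa_{d_n}$ with $n\ge0$ and all $d_i\ge1$. It is the direct image of the monomial $K_1^{d_1+1}\cdots K_n^{d_n+1}$, of degree $d+n$. By (1.1) it vanishes for $d>g-2$, and is a multiple of the hyperelliptic class for $d=g-2$.

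For $d\le g-2$ we have $n\le d$, so $g+n\le2g-2$. The monomial is supported on $V_{g-1-d}(n,g+n)$, and so its direct image is supported on $V_{g-1-d}(0,2g-2)$. This is the locus of the theorem. It is closed by (2.4) and has dimension $\le3g-3-d$ by (2). So the product is a linear combination of the classes of its components. ∎

## References

1. E. Arbarello, *Weierstrass points and moduli of curves*, Compositio Math. 29 (1974), 325–342.
2. A. Buryak, S. Shadrin, L. Spitz, D. Zvonkine, *Integrals of $\psi$-classes over double ramification cycles*, arXiv:1211.5273.
3. A. Buryak, S. Shadrin, D. Zvonkine, *Top tautological group of $\mathcal M_{g,n}$*, J. Eur. Math. Soc. 18 (2016), 2925–2951.
4. E. Clader, S. Grushevsky, F. Janda, D. Zakharov, *Powers of the theta divisor and relations in the tautological ring*, arXiv:1605.05425.
5. C. Deninger, J. Murre, *Motivic decomposition of abelian schemes and the Fourier transform*, J. reine angew. Math. 422 (1991), 201–219.
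6. S. Diaz, *A bound on the dimensions of complete subvarieties of $\mathcal M_g$*, Duke Math. J. 51 (1984), 405–408.
7. B. Dudin, *Compactified universal Jacobian and the double ramification cycle*, arXiv:1505.02897.
8. C. Faber, *A conjectural description of the tautological ring of the moduli space of curves*, arXiv:math/9711218.
9. W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
10. I. P. Goulden, D. M. Jackson, R. Vakil, *The moduli space of curves, double Hurwitz numbers, and Faber's intersection number conjecture*, arXiv:math/0611659.
11. E.-N. Ionel, *Topological recursive relations in $H^{2g}(\mathcal M_{g,n})$*, Invent. Math. 148 (2002), 627–658.
12. R. Kramer, F. Labib, D. Lewanski, S. Shadrin, *The tautological ring of $\mathcal M_{g,n}$ via Pandharipande–Pixton–Zvonkine $r$-spin relations*, arXiv:1703.00681.
13. E. Looijenga, *On the tautological ring of $\mathcal M_g$*, Invent. Math. 121 (1995), 411–419. Statements and numbering are cited from arXiv:alg-geom/9501010.
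14. A. Pixton, *The tautological ring of $\mathcal M_{25}$ is not Gorenstein*, arXiv:2609.15949.
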